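\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{A short proof of the deviation theorem for random substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmieding and Trevi\~no showed that ergodic integrals on a random substitution tiling space grow at rates given by the Lyapunov exponents of a cocycle on its top cohomology. We give a short, self-contained proof. The upper bound is the divergence theorem, applied once at each scale. The lower bound holds because averaging a function over translations does not change its cohomology class. The averaging set is never cut into supertiles, and the lower bound is obtained for the given set rather than for a perturbation of it.
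\end{abstract}
\maketitle

\section{Introduction}
This paper is about the growth of ergodic integrals over tilings made by composing substitution rules in a random order. For a small example, take two unit intervals labeled $a$ and $b$ and the two rules
$$a\mapsto aaab,\quad b\mapsto bbba\hspace{.5in}\mbox{and}\hspace{.5in} a\mapsto aaaab,\quad b\mapsto bbbba.$$
Let $f$ have integral $1$ on each $a$ and $-1$ on each $b$. A supertile made with $i$ applications of the first rule and $j$ of the second has length $4^i5^j$, and the integral of $f$ over it is $\pm2^i3^j$. If the rules are chosen by a fair coin, one therefore expects integrals over intervals of length $T$ to reach a size of about $T^{\log 6/\log 20}$. To justify such a prediction for the dilates of a set $B\subset\R^d$, two questions have to be answered:
\begin{enumerate}
\item Why are the integrals over dilates of $B$ no larger than predicted?
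\item Why does cancellation not make all of them smaller?
\end{enumerate}

For a single substitution, deviation estimates are due to Sadun \cite{Sadun}, Bufetov and Solomyak \cite{BS}, and Schmieding and Trevi\~no \cite{ST:SA}, among others. The random case is the main theorem of \cite{ST}, which is the theorem we reprove. There the first question is answered by packing the averaging set with supertiles of all levels and counting those near its boundary. For the second, $B$ is replaced by a rescaled patch $B_\varepsilon$, and the contributions of its collared tiles are compared with one another. Both steps rest on generators and a norm for the cohomology, built from Anderson--Putnam complexes \cite{AP} and the comparison between \v{C}ech and pattern-equivariant cohomology. Trevi\~no \cite{Trevino} later developed a version for Lipschitz functions which uses traces on locally finite algebras in place of cohomology. Its lower bound is also for a modified set $B_\varepsilon$.

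We leave the set alone and change the function within its cohomology class. For the first question, we choose a representative of the class at every scale. Consecutive representatives differ by a divergence, so the integral telescopes into boundary terms. For the second, we regard the average of $f$ over a dilate of $B$ as a function of the tiling. \emph{This function is itself a representative of the class of $f$.} If the norm of a class is the infimum of the sup norms of its representatives at that scale, then the average is somewhere at least as large as that norm. The only topology we need is the Poincar\'e lemma on a ball.

Several ingredients have a history. Pattern-equivariant cohomology is due to Kellendonk and Putnam \cite{KP}. Sadun \cite{Sadun} used the fact that cohomologous quantities have equal integrals up to a boundary term, and Kelly and Sadun \cite{KS} interpret such relations as transport of mass. Our telescoping sum is a counterpart, for functions, of the scale-by-scale estimates for currents in \cite{Forni, FF}. Treating a discrepancy as a convolution is classical \cite{BC}. The spaces $Q_x$ below stand in for the cohomology of the complexes of \cite{AP}, and Proposition \ref{prop:onto} plays the role of the minimal rank argument in \cite[\S 6]{ST}. No result of \cite{ST} or \cite{Trevino} is used in the proof.

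\subsection{Statement of results}
Let $\mathcal F=\{\mathcal F_1,\dots,\mathcal F_N\}$ be a type H family of substitution rules (Definition \ref{def:H}), and let $\sigma$ be the shift on the space $\Sigma_N$ of bi-infinite sequences in $N$ symbols. Each $x\in\Sigma_N$ determines a tiling space $\Omega_x$ with a translation action $\varphi_t$. Substitution maps $\Omega_{\sigma x}$ onto $\Omega_x$; in \cite{ST} this map is the inverse of a homeomorphism $\Phi_x$. Pulling back by it gives the renormalization cocycle $\Theta_x:H^d(\Omega_x;\R)\to H^d(\Omega_{\sigma x};\R)$. We discard any classes which the cocycle eventually sends to zero. When $\Phi_x$ exists there are none (Remark \ref{rem:inverse}).

For a minimal ergodic measure $\mu$, the cocycle has Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_r$, listed with multiplicity. Those with $d\lambda_i>(d-1)\lambda_1$ are the exponents of the \emph{rapidly expanding subspace}, and we denote their number by $\rho$.

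\begin{theorem}
\label{thm:main}
Let $\mathcal F$ be a type H family and $\mu$ a minimal, $\sigma$-invariant, ergodic probability measure on $\Sigma_N$. For $\mu$-almost every $x$ there are $\R^d$-invariant distributions $\cD_1,\dots,\cD_\rho\in C^\infty_{tlc}(\Omega_x)'$ such that the following holds for every $f\in C^\infty_{tlc}(\Omega_x)$, every good Lipschitz domain $B$ and every $\cT\in\Omega_x$.

If $j\leq\rho$ is the first index with $\cD_j(f)\neq0$, then
\begin{equation}
\label{eqn:main1}
\limsup_{T\to\infty}\frac{1}{\log T}\log\left|\int_{T\cdot B}f(\varphi_t\cT)\,dt\right|\leq d\frac{\lambda_j}{\lambda_1},
\end{equation}
and there are a sequence $T_k\to\infty$ and a convergent sequence $\tau_k\in\R^d$ with
\begin{equation}
\label{eqn:main2}
\lim_{k\to\infty}\frac{1}{\log T_k}\log\left|\int_{T_k\cdot(\tau_k+B)}f(\varphi_t\cT)\,dt\right|= d\frac{\lambda_j}{\lambda_1}.
\end{equation}
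If $\cD_i(f)=0$ for all $i\leq\rho$, then the left side of \eqref{eqn:main1} is at most $d-1$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{ST}, where the lower bound is asserted for some compact set $B_\varepsilon$ within Hausdorff distance $\varepsilon$ of $B$. Since $\partial B$ has zero volume, \eqref{eqn:main2} shows that $B_\varepsilon=\overline B$ works for every $\varepsilon$. The proof is unchanged if $\rho$ also counts the exponents with $d\lambda_i=(d-1)\lambda_1$, as in \cite[\S 7]{ST}.
\end{remark}

\subsection{Outline}
Notation is fixed in \S\ref{sec:back}, and the tiling spaces are recalled in \S\ref{sec:subs}. In \S\ref{sec:cohom} we construct a finite-dimensional model for the cohomology, and in \S\ref{sec:bundle} we relate it to the Lyapunov exponents. The two bounds and the theorem are proved in \S\ref{sec:erg}.

\section{Background}
\label{sec:back}
Fix \textbf{prototiles} $A_1,\dots,A_M\subset\R^d$. Each is compact, is the closure of its interior, and has the origin as an interior point. We choose the unit of length so that they all lie in the open unit ball. A \textbf{tile} is a translate $A_i+p$ labeled by its type $i$, and $p$ is its \textbf{puncture}. A \textbf{patch} is a finite set of tiles with disjoint interiors, and a \textbf{tiling} is a set of tiles with disjoint interiors which covers $\R^d$. In a tiling, every point is at distance less than $1$ from a puncture. Two tilings are close if they agree on a large ball about the origin after a small translation.

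We write $\varphi_t\cT=\cT-t$. (For the opposite sign, used in \cite{ST}, replace $B$ and $\tau_k$ by $-B$ and $-\tau_k$.) Let $\cT[R]$ be the patch of tiles of $\cT$ which meet the closed ball of radius $R$ about the origin. It covers a neighborhood of that ball, so $\cT[R]\subset\cT'$ implies $\cT'[R]=\cT[R]$.

\subsection{Lipschitz domains}
A \textbf{good Lipschitz domain} is a nonempty bounded open set $B$ with $\mathcal H^{d-1}(\partial B)<\infty$ whose boundary is covered, up to an $\mathcal H^{d-1}$-null set, by finitely many Lipschitz images of $\R^{d-1}$. Any open set with $\mathcal H^{d-1}(\partial B)<\infty$ has finite perimeter \cite[Proposition 3.62]{AFP}, that is,
$$\Per(B):=\sup\left\{\int_B\Div W\,dt\;:\;W\in C^1_c(\R^d,\R^d),\ \|W\|_\infty\leq1\right\}<\infty.$$
By scaling, every bounded smooth vector field $W$ satisfies
\begin{equation}
\label{eqn:gauss}
\left|\int_{T\cdot B}\Div W\,dt\right|\leq \Per(B)\,T^{d-1}\|W\|_\infty\qquad(T>0).
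\end{equation}
We use only that $B$ is bounded, has positive volume, and satisfies \eqref{eqn:gauss}.

\section{Random substitutions}
\label{sec:subs}
A \textbf{substitution rule} $\mathcal F_a$ consists of a number $\theta_a\in(0,1)$ and, for each $i$, a patch whose union is $\theta_a^{-1}A_i$. It defines an operation $S_a$ on patches and tilings: dilate by $\theta_a^{-1}$ and subdivide. Given $N$ rules and $x\in\Sigma_N$, a \textbf{level-$n$ supertile} for $x$ is the image of a tile under $S_{x_1}\cdots S_{x_n}$. We put
$$L_n=L_n(x)=(\theta_{x_1}\cdots\theta_{x_n})^{-1}\qquad\mbox{and}\qquad\Lambda=\max_a\theta_a^{-1}.$$

\begin{definition}
\label{def:H}
A finite family of substitution rules on $A_1,\dots,A_M$ is of \textbf{type H} if the prototiles have finite CW structures such that, whenever two tiles of a supertile meet, their intersection is a union of cells of each.
\end{definition}

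The other conditions in the definition of \cite{ST} (contraction, uniform scaling and a shared attractor) are built into our description of the rules.

A patch is \textbf{legal} for $x$ if it is contained in a supertile for $x$. The \textbf{tiling space} $\Omega_x$ is the set of tilings all of whose patches are legal.

The Bratteli diagram of $x$ has vertices $1,\dots,M$ at each level $n\geq 0$, and one edge from $i$ at level $n-1$ to $j$ at level $n$ for each tile of type $i$ in $S_{x_n}A_j$. As usual, every vertex is required to lie on an infinite path. We call $x$ \textbf{minimal} if every tail equivalence class of infinite paths is dense, and we call $\mu$ minimal if almost every $x$ is. From now on $\mu$ is as in Theorem \ref{thm:main}, and all parameters lie in an invariant Borel set of full measure consisting of minimal points. We shrink this set when needed.

\begin{lemma}
\label{lem:basic}
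The spaces $\Omega_x$ have the following properties.
\begin{enumerate}
\item For each $R$, only finitely many patches $\cT[R]$ arise from tilings $\cT\in\bigcup_x\Omega_x$ with a puncture at the origin. Each $\Omega_x$ is nonempty and compact.
\item The map $\Psi_x:=S_{x_1}$ sends $\Omega_{\sigma x}$ onto $\Omega_x$.
\item A patch which is legal for $x$ has a translate in every supertile of sufficiently high level, and hence in every tiling of $\Omega_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If tiles $A_i+p$ and $A_j+p'$ of a supertile meet, their intersection is $E+p=E'+p'$, where $E$ and $E'$ are unions of cells of $A_i$ and $A_j$. The bounded sets $E,E'$ determine $p-p'$, which therefore has finitely many possible values. The tiles meeting a ball of radius $R$ are bounded in number and have connected union, which gives the finiteness. Since supertiles contain arbitrarily large balls, the second assertion follows by a diagonal argument.

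(2) Substitution takes patches legal for $\sigma x$ to patches legal for $x$. Conversely, let $\cT\in\Omega_x$. For large $k$ we have $\cT[k]\subset S_{x_1}P_k$ with $P_k$ legal for $\sigma x$. A tile $u$ has only finitely many possible parents, that is, tiles $w$ with $u\in S_{x_1}w$. So along a subsequence the parent in $P_k$ of each tile of $\cT$ is eventually constant. These parents form a tiling in $\Omega_{\sigma x}$ with image $\cT$.

(3) Fix a vertex $v$ of the diagram. The paths whose level-$m$ vertex can be reached from $v$ form an open set which increases with $m$. By minimality these sets cover the compact space of paths, so one of them is the whole space. Thus every supertile of high level contains a copy of the supertile corresponding to $v$. By (2), every tiling of $\Omega_x$ is a union of supertiles of any prescribed level.
\end{proof}

\section{Cohomology}
\label{sec:cohom}
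A function $f:\Omega_x\to\R$ has \textbf{range} $R$ if $f(\cT)$ depends only on $\cT[R]$. Let $C_x(R)$ be the space of such functions for which every map $t\mapsto f(\varphi_t\cT)$ is smooth. They are bounded, by Lemma \ref{lem:basic}(1). The smooth \textbf{transversally locally constant} functions are
$$C^\infty_{tlc}(\Omega_x)=\bigcup_{R>0}C_x(R).$$
Restricted to any one orbit, these are exactly the smooth pattern-equivariant functions of \cite{KP, ST}. Derivatives are taken along orbits, and a \textbf{divergence} is a function $\Div V$ with $V\in C^\infty_{tlc}(\Omega_x)^d$. The form $f\,dt$ is exact precisely when $f$ is a divergence, so the top pattern-equivariant cohomology is
$$H^d(\Omega_x;\R)=C^\infty_{tlc}(\Omega_x)/\{\mbox{divergences}\}.$$
Translations act trivially on it, because
\begin{equation}
\label{eqn:translate}
f\circ\varphi_t-f=\Div\left(t\int_0^1f\circ\varphi_{st}\,ds\right).
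\end{equation}

\subsection{Renormalization}
The map $\Psi^{(n)}=S_{x_1}\cdots S_{x_n}:\Omega_{\sigma^nx}\to\Omega_x$ satisfies $\Psi^{(n)}\circ\varphi_t=\varphi_{L_nt}\circ\Psi^{(n)}$. Pulling back $f\,dt$ therefore gives the operators
$$\Theta_xf=\theta_{x_1}^{-d}f\circ\Psi_x,\qquad \Theta_x^{(n)}f=\Theta_{\sigma^{n-1}x}\cdots\Theta_xf=L_n^d\,f\circ\Psi^{(n)}.$$
Directly from the definitions,
\begin{equation}
\label{eqn:range}
\Theta_x^{(n)}C_x(R)\subset C_{\sigma^nx}(R/L_n),\qquad \Theta_x^{(n)}\Div V=\Div\big(L_n^{d-1}\,V\circ\Psi^{(n)}\big),
\end{equation}
and for bounded measurable $E\subset\R^d$ and $\cT=\Psi^{(n)}\cT'$,
\begin{equation}
\label{eqn:change}
\int_{L_n\cdot E}f(\varphi_t\cT)\,dt=\int_E(\Theta_x^{(n)}f)(\varphi_t\cT')\,dt.
\end{equation}

\begin{definition}
Let $H_x$ be the quotient of $C^\infty_{tlc}(\Omega_x)$ by the space of $f$ such that $\Theta_x^{(n)}f$ is a divergence for some $n$, and let $[f]$ be the class of $f$ in $H_x$. The induced injective maps $\Theta_x:H_x\to H_{\sigma x}$ form the \textbf{renormalization cocycle}.
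\end{definition}

\begin{remark}
\label{rem:inverse}
In the setting of \cite{ST}, each $\Psi_x$ has a continuous inverse $\Phi_x$. Then $H_x=H^d(\Omega_x;\R)$ and $\Theta_x=(\Phi_x^{-1})^*$. Indeed, fix $R$. If $\Psi_x\cT$ and $\Psi_x\cT'$ agree on a large enough ball, uniform continuity of $\Phi_x$ gives $\cT[R]=(\varphi_t\cT')[R]$ with $t$ as small as we like. Then $\Psi_x\cT'$ has punctures differing by $t/\theta_{x_1}$, which forces $t=0$. So composition with $\Phi_x$ preserves finite range, and $\Theta_xf$ is a divergence only if $f$ is. We make no other use of $\Phi_x$.
\end{remark}

\subsection{A finite-dimensional model}
Since renormalization shrinks ranges, it is enough to understand functions and vector fields of a fixed range. Set
$$Z_x=\{f\in C_x(1):f=\Div V\mbox{ for some }V\in C_x(4)^d\},\qquad Q_x=C_x(1)/Z_x.$$
For $q\in Q_x$ let $\|q\|_Q$ be the infimum of $\|f\|_\infty$ over the representatives $f\in C_x(1)$ of $q$. By \eqref{eqn:range}, $\Theta_x$ induces a map $Q_x\to Q_{\sigma x}$.

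\begin{lemma}
\label{lem:finite}
The space $Q_x$ is finite dimensional, and $\|\cdot\|_Q$ is a norm.
\end{lemma}
\begin{proof}
Let $\beta$ be a smooth function on $\R^d$ which is positive on the open unit ball and zero elsewhere. For $f\in C_x(1)$ and $\cT\in\Omega_x$ with a puncture at the origin, put
$$h_P(t)=\frac{\beta(t)}{\sum_p\beta(t-p)}\,f(\varphi_t\cT),$$
where $p$ runs over the punctures of $\cT$. This smooth function is supported in the closed unit ball and depends on $\cT$ only through $P=\cT[2]$. We obtain finitely many linear functionals $f\mapsto\int h_P$ on $C_x(1)$, all continuous for the sup norm.

Suppose they all vanish at $f$. By the Poincar\'e lemma with compact supports \cite[\S 4]{BT}, a smooth function of integral zero with compact support in an open ball is the divergence of a smooth field with compact support in that ball. So for each $P$ we can write $h_P=\Div W_P$, with $W_P$ supported in the open ball of radius $2$. For any $\cT\in\Omega_x$, define
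$$V(\cT)=\sum_pW_{(\varphi_p\cT)[2]}(-p),\qquad\mbox{so that}\qquad V(\varphi_t\cT)=\sum_pW_{(\varphi_p\cT)[2]}(t-p).$$
Only punctures with $|p|<2$ contribute to $V(\cT)$, so $V\in C_x(4)^d$. Moreover $\Div V=f$, because the functions $\beta(t-p)/\sum_{p'}\beta(t-p')$ sum to $1$. Thus $Z_x$ contains a closed subspace of finite codimension in $(C_x(1),\|\cdot\|_\infty)$, and so it is itself closed and of finite codimension.
\end{proof}

Only finitely many different spaces and maps occur here. To see this, let $\cA_x$ be the set of patches $\cT[5]$, where $\cT\in\Omega_x$ has a puncture at the origin. Every tiling of $\Omega_x$ is $\varphi_t\cT$ for such a $\cT$ and some $|t|<1$. So for $R\leq4$ an element of $C_x(R)$ amounts to a family $(F_P)_{P\in\cA_x}$ of smooth functions on the open unit ball, with $F_P(t)=F_{P'}(t')$ whenever $(P-t)[R]=(P'-t')[R]$. Sup norms and divergences can be computed from these families. Hence $C_x(1)$, $C_x(4)$ and the normed space $Q_x$ depend only on $\cA_x$, and the action of $\Theta_x$ on them depends only on the triple $(\cA_x,x_1,\cA_{\sigma x})$.

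By Lemma \ref{lem:basic}(1) there are finitely many triples. By Lemma \ref{lem:basic}(3), $\cA_x$ consists of those patches in the finite set $\bigcup_y\cA_y$ which are legal for $x$. Legality of a patch is an open condition on $x$, so the triple is a Borel function of $x$.

\begin{lemma}
\label{lem:section}
There are a constant $K$ and linear maps $s_x:Q_x\to C_x(1)$ such that, for all $x$ and $q\in Q_x$, the function $s_xq$ represents $q$, $\|s_xq\|_\infty\leq K\|q\|_Q$, and
$$\Theta_xs_xq-s_{\sigma x}\Theta_xq=\Div V\quad\mbox{for some $V\in C_{\sigma x}(4)^d$ with }\|V\|_\infty\leq K\|q\|_Q.$$
\end{lemma}
\begin{proof}
Choose one linear section $s_x$ for each value of $\cA_x$. The difference on the left lies in $Z_{\sigma x}$ and is linear in $q$. For each triple, choose $V$ on a basis of $Q_x$ and extend linearly. We have chosen finitely many linear maps on finite-dimensional normed spaces, and we let $K$ be the largest of their norms.
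\end{proof}

\section{The cohomology bundle}
\label{sec:bundle}
Let $N_x\subset Q_x$ be the increasing union of the kernels of the maps $\Theta_x^{(n)}:Q_x\to Q_{\sigma^nx}$. It equals one of these kernels, so it is constant on the pieces of a countable Borel partition of the parameters.

\begin{proposition}
\label{prop:onto}
For almost every $x$, the natural map $Q_x\to H_x$ induces an isomorphism $Q_x/N_x\cong H_x$. The dimension $r$ of $H_x$ is almost everywhere constant.
\end{proposition}
\begin{proof}
By \eqref{eqn:range}, any vector field has range $4$ after enough renormalization, so the kernel of the map is $N_x$. Let $H'_x$ be its image. The injective map $\Theta_x$ sends $H'_x$ into $H'_{\sigma x}$, so $\dim H'_x\leq\dim H'_{\sigma x}$. Since $\mu$ is invariant and ergodic, this dimension is almost everywhere constant. Hence for almost every $x$ we have $\Theta_x^{(n)}H'_x=H'_{\sigma^nx}$ for all $n$. Given $c\in H_x$, \eqref{eqn:range} shows that $\Theta_x^{(n)}c\in H'_{\sigma^nx}$ for large $n$. By injectivity, $c\in H'_x$.
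\end{proof}

We give $H_x$ the quotient norm
\begin{equation}
\label{eqn:norm}
\|c\|_H=\inf\{\|g\|_\infty:g\in C_x(1),\ [g]=c\}.
\end{equation}
The spaces $H_x$ then form a measurable normed bundle of rank $r$, on which $\Theta_x^{(n)}$ has norm at most $L_n^d\leq\Lambda^{dn}$. The one-sided Oseledets theorem \cite[\S 1]{Ruelle} gives constants $\lambda_1\geq\dots\geq\lambda_r\geq-\infty$ such that, for almost every $x$, the limit
$$\lambda(c)=\lim_{n\to\infty}\frac1n\log\|\Theta_x^{(n)}c\|_H\in[-\infty,\infty)$$
exists for all $c\in H_x$, and each subspace $\{c:\lambda(c)\leq s\}$ has dimension $\#\{i:\lambda_i\leq s\}$. Any other measurable norm for which these limits exist, such as that of \cite{ST}, gives the same limits. This is because two measurable norms are uniformly comparable on a set of positive measure, which almost every orbit visits infinitely often.

\begin{lemma}
\label{lem:top}
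For almost every $x$ we have $\lim_n\frac1n\log L_n=\lambda_1/d>0$.
\end{lemma}
\begin{proof}
If $[g]=[1]$, then $(1-g)\circ\Psi^{(n)}$ is a divergence for some $n$. Its averages over large cubes tend to zero by \eqref{eqn:gauss}, so $\|g\|_\infty\geq1$. Thus $\|[1]\|_H=1$ in every fiber, and $\|\Theta_x^{(n)}[1]\|_H=L_n^d$. No vector grows faster, so $\lambda([1])=\lambda_1$. Positivity holds because every $\theta_a<1$.
\end{proof}

For $f\in C^\infty_{tlc}(\Omega_x)$ we can now define the \textbf{normalized exponent}
\begin{equation}
\label{eqn:nu}
\nu(f)=d\,\frac{\lambda([f])}{\lambda_1}=\lim_{n\to\infty}\frac{\log\|\Theta_x^{(n)}[f]\|_H}{\log L_n}.
\end{equation}

Finally, we choose a sequence of good scales. For each parameter $y$, the following two Borel conditions hold once $m$ is large enough:
\begin{itemize}
\item[(a)] $\Theta_y^{(m)}N_y=0$ in $Q_{\sigma^my}$;
\item[(b)] every level-$m$ supertile for $y$ contains a translate of every patch in $\cA_y$.
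\end{itemize}
Fix $m$ so that both hold on a set $G$ of positive measure. By Birkhoff's theorem, for almost every $x$ the times $n_1<n_2<\cdots$ at which $\sigma^nx\in G$ form an infinite sequence with $n_{k+1}/n_k\to1$.

\section{Ergodic integrals}
\label{sec:erg}
Fix $x$ in the set of full measure on which the conclusions of \S\ref{sec:bundle} hold along the whole orbit, and let $f\in C^\infty_{tlc}(\Omega_x)$. Write $f_n=\Theta_x^{(n)}f$, and choose $n_*$ so that $f_n$ has range $1/2$ for all $n\geq n_*$. Given $\cT=\cT_0\in\Omega_x$, use Lemma \ref{lem:basic}(2) to choose tilings $\cT_n\in\Omega_{\sigma^nx}$ with $\Psi_{\sigma^nx}\cT_{n+1}=\cT_n$.

\subsection{Upper bound}
\begin{proposition}
\label{prop:upper}
Let $B$ be a bounded set of finite perimeter and let $\alpha>\max\{\nu(f),d-1\}$. Then, uniformly in $\cT\in\Omega_x$,
$$\int_{T\cdot B}f(\varphi_t\cT)\,dt=O(T^\alpha)\qquad\mbox{as }T\to\infty.$$
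\end{proposition}
\begin{proof}
For $n\geq n_*$ let $q_n\in Q_{\sigma^nx}$ be the class of $f_n$. We first check that
\begin{equation}
\label{eqn:qn}
\|q_n\|_Q=O(L_n^\alpha).
\end{equation}
For large $n$, take $k$ with $n_k+m\leq n<n_{k+1}+m$. If $g$ has range $1$ and $[g]=[f_{n_k}]$, then the class of $g$ in $Q_{\sigma^{n_k}x}$ differs from $q_{n_k}$ by an element of $N_{\sigma^{n_k}x}$. By (a), renormalizing $g$ another $n-n_k$ times gives a representative of $q_n$. Therefore
$$\|q_n\|_Q\leq\Lambda^{d(n-n_k)}\|[f_{n_k}]\|_H.$$
Since $n-n_k=o(n)$, \eqref{eqn:qn} follows from \eqref{eqn:nu} and Lemma \ref{lem:top}.

Now let $T\geq L_{n_*}$, and let $\ell$ be the largest index with $L_\ell\leq T$. For $n_*\leq n\leq\ell$ put
$$g_n=s_{\sigma^nx}q_n,\qquad I_n=\int_{(T/L_n)\cdot B}g_n(\varphi_t\cT_n)\,dt.$$
The function $f_{n_*}-g_{n_*}$ is a fixed divergence, so by \eqref{eqn:change} and \eqref{eqn:gauss} the integral in the statement is $I_{n_*}+O(T^{d-1})$. Next, \eqref{eqn:change}, Lemma \ref{lem:section} and \eqref{eqn:gauss} give
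$$|I_n-I_{n+1}|=\left|\int_{(T/L_{n+1})\cdot B}(\Theta_{\sigma^nx}g_n-g_{n+1})(\varphi_t\cT_{n+1})\,dt\right|\leq K\Per(B)\left(\frac{T}{L_n}\right)^{d-1}\|q_n\|_Q.$$
Finally, $|I_\ell|\leq K\Lambda^d\Vol(B)\|q_\ell\|_Q$ because $T/L_\ell<\Lambda$. Adding these estimates and using \eqref{eqn:qn},
$$\left|\int_{T\cdot B}f(\varphi_t\cT)\,dt\right|\leq C\left(T^{d-1}+T^{d-1}\sum_{n<\ell}L_n^{\alpha-d+1}+L_\ell^\alpha\right),$$
with $C$ independent of $T$ and $\cT$. Since $L_n/L_{n+1}\leq\max_a\theta_a<1$ and $\alpha>d-1$, the sum is $O(L_\ell^{\alpha-d+1})$. As $L_\ell\leq T$, each term is $O(T^\alpha)$.
\end{proof}

\subsection{Lower bound}
\begin{proposition}
\label{prop:lower}
Let $B$ be a bounded measurable set of positive volume and let $\cT\in\Omega_x$. There are a sequence $T_k\to\infty$ and a convergent sequence $\tau_k\in\R^d$ such that
$$\liminf_{k\to\infty}\frac{1}{\log T_k}\log\left|\int_{T_k\cdot(\tau_k+B)}f(\varphi_t\cT)\,dt\right|\geq\nu(f).$$
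\end{proposition}
\begin{proof}
Choose $\delta>0$ so that $\delta\cdot B$ lies in the ball of radius $1/2$ about the origin. For $n=n_k\geq n_*$, consider the function
$$h=\int_{\delta\cdot B}f_n\circ\varphi_t\,dt\ \in C_{\sigma^nx}(1).$$
Integrating \eqref{eqn:translate} over $t\in\delta\cdot B$ shows that $[h]=\Vol(\delta\cdot B)[f_n]$. By the definition \eqref{eqn:norm} of the norm,
$$\|h\|_\infty\geq\Vol(\delta\cdot B)\,\|[f_n]\|_H.$$
The origin lies in a level-$m$ supertile of $\cT_n$, whose diameter is at most $2\Lambda^m$. By (b), this supertile contains a translate of every patch in $\cA_{\sigma^nx}$. So every value of $h$ has the form $h(\varphi_t\cT_n)$ with $|t|\leq2\Lambda^m+1$, and there is a point $t_k$ of this closed ball with $|h(\varphi_{t_k}\cT_n)|=\|h\|_\infty$. Put $T_k=\delta L_{n_k}$ and $\tau_k=t_k/\delta$. By \eqref{eqn:change},
$$\left|\int_{T_k\cdot(\tau_k+B)}f(\varphi_t\cT)\,dt\right|=|h(\varphi_{t_k}\cT_{n_k})|\geq\Vol(\delta\cdot B)\,\|\Theta_x^{(n_k)}[f]\|_H.$$
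The inequality in the statement now follows from \eqref{eqn:nu}. The vectors $\tau_k$ are bounded, so they converge along a subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Choose a basis $c_1,\dots,c_r$ of $H_x$ such that each subspace $\{c:\lambda(c)\leq s\}$ is spanned by the $c_i$ with $\lambda_i\leq s$. Define linear functionals $\cD_i$ by
$$[f]=\sum_{i=1}^r\cD_i(f)\,c_i.$$
They are $\R^d$-invariant by \eqref{eqn:translate}. They are also continuous on each $C_x(R)$, already for the sup norm: if $L_n\geq R$, then $\|\Theta_x^{(n)}[f]\|_H\leq L_n^d\|f\|_\infty$, and $\Theta_x^{(n)}$ is injective on the finite-dimensional space $H_x$. So they are invariant distributions.

If $j\leq\rho$ is the first index with $\cD_j(f)\neq0$, then $\lambda([f])=\lambda_j$ by the choice of basis, and $\nu(f)=d\lambda_j/\lambda_1\geq d-1$. Proposition \ref{prop:upper} gives \eqref{eqn:main1}, and Proposition \ref{prop:lower} gives the lower bound in \eqref{eqn:main2}. The matching upper bound is Proposition \ref{prop:upper} applied to the tilings $\varphi_{T_k\tau_k}\cT$. If $\cD_i(f)=0$ for all $i\leq\rho$, then $\nu(f)\leq d-1$, and Proposition \ref{prop:upper} gives the last assertion. \qed

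\end{document}
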